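\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\vu}{\vec v}
\newcommand{\bound}{\mathcal B}

\title{A short proof of the pumping lemma\\ for non-cooperative self-assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meunier and Regnault proved that, in the abstract Tile Assembly Model at temperature~1, a path that goes far enough from the seed is either \emph{fragile} (some other growth can block it) or \emph{pumpable} (one of its segments can be repeated forever). Their proof is long, and so is the later one by Meunier, Regnault and Woods.

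We give a complete proof in a few pages. The segment to be pumped is found by a single extremal choice on the boundary of a region that a translation maps into itself. The only results we import are the Jordan curve theorem and two of its textbook consequences.

The proof also improves the statement. For a tile set $T$ and a seed $\sigma$, a distance of $300\,|T|^4(|\sigma|+|T|^2)$ is enough. To our knowledge, the best previous bound was exponential in~$|T|$.
\end{abstract}

\section{Introduction}

Molecules can be designed so that the way they stick together carries out a program. One may then ask which features of their chemistry the program really needs. Winfree's \emph{abstract Tile Assembly Model}~\cite{Winfree,RW} makes this question precise. Molecules are unit squares with a glue on each side. They join a growing structure one by one, beginning with a \emph{seed}, and a square may join when its matching glues have total strength at least a threshold called the \emph{temperature}.

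\paragraph{Temperature 1}
At temperature~2, a tile can be made to wait for two neighbors, and this is enough to simulate Turing machines~\cite{Winfree}. At temperature~1, the \emph{non-cooperative} case, one matching glue always suffices. The only remaining means of control is for one path of tiles to stand in the way of another. In three dimensions this still allows Turing machines to be simulated~\cite{CFS}, so the limits of the planar model have to come from planarity.

\paragraph{Relation to other works}
Doty, Patitz and Summers~\cite{DPS} conjectured a pumping property for temperature~1. Meunier and Regnault~\cite{MR} proved one for paths that start at the seed. Their proof combines visibility (see also~\cite{MW}), a theory of decompositions of paths into arcs, and a variant of the window movie lemma of~\cite{WML}.

The simplest earlier proof that we know, and the closest to ours, is due to Meunier, Regnault and Woods~\cite{MRW}. It gives the bound $(8|T|)^{4|T|+1}(5|\sigma|+6)$. Its core is a \emph{shield lemma}, established through a long series of claims followed by an induction. It then finds a shield by comparing the vertical extents, or \emph{spans}, of the path on different columns.

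Paths of width of order $|T|\log|T|$ can be neither fragile nor pumpable~\cite{MR19}. Narrowing the gap between this and the exponential bound was left open in~\cite{MRW}. For systems whose terminal assembly is unique and finite, Ivanov and Regnault~\cite{IR} proved a linear bound on its width.

Several of our ingredients come from these works, although we prove all of them from scratch. The statement of the shield lemma, up to minor changes, and the comparison of spans are from~\cite{MRW}. Our seed and reset lemmas are variants of the lemmas with those names in~\cite{MR}. The way we compare tile types in Section~\ref{sec:fork} is the \emph{fork} of~\cite{MR}, which is closely related to the right-priority paths of~\cite{MW,MRW} and the co-growth of~\cite{DHJ}.

Two steps are, as far as we know, new. The first is the argument of Section~\ref{sec:segment}, which replaces the iteration over dominant tiles in~\cite{MR} and the induction in~\cite{MRW}. It accounts for most of the simplification. The second is inequality~\eqref{eq:growth}, which makes the bound polynomial.

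\subsection{Main result}

\begin{theorem}\label{thm:intro}
Let $\mathcal T=(T,\sigma,1)$ be a tile assembly system with a finite connected seed, and let
\[
\bound=300\,|T|^4\bigl(|\sigma|+|T|^2\bigr).
\]
If a path from the seed has a tile at distance more than $\bound$ from some tile of $\sigma$, then it is fragile or pumpable. In particular, if it appears in every terminal assembly, then it is pumpable.
\end{theorem}

Distances are taken in the maximum norm, and the other terms are defined in Section~\ref{sec:def}. The constant in~\cite[Appendix~A]{MR} exceeds $(2|T|+1)^{16|T|+2|\sigma|}$, which exceeds $\bound$. Thus Theorem~\ref{thm:intro} implies the main theorem of~\cite{MR}, including its explicit bound. Our notion of pumping is also stricter than the one used there: the segment is always repeated forwards, and the resulting infinite path is simple.

\section{Definitions and basic properties}\label{sec:def}

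\subsection{The abstract Tile Assembly Model}

A \emph{tile type} assigns a glue, consisting of a label and a nonnegative integer strength, to each side of a unit square. A \emph{tile} is a tile type together with a position in $\mathbb Z^2$. Two adjacent tiles \emph{interact} if their facing glues are equal and have positive strength. An \emph{assembly} is a set of tiles whose positions are distinct and form a connected subset of the grid.

A temperature~1 \emph{tile assembly system} $\mathcal T=(T,\sigma,1)$ consists of a finite set $T$ of tile types and a finite assembly $\sigma$ over $T$, the \emph{seed}. A tile with type in $T$ can be added to an assembly if its position is empty and it interacts with a tile already present. An assembly is \emph{producible} if it results from $\sigma$ by a finite or infinite sequence of additions. It is \emph{terminal} if, moreover, no tile can be added to it. Every producible assembly extends to a terminal one. Throughout, $t=|T|$, and $s=|\sigma|$ is the number of tiles of the seed.

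\subsection{Path assemblies}

A \emph{path from the seed}, or just a \emph{path}, is a finite or infinite sequence of tiles $P=P_0P_1P_2\ldots$ with distinct positions, such that consecutive tiles interact, $P_0$ is a tile of $\sigma$, and no other $P_i$ is at a position of $\sigma$. Adding its tiles in order shows that $\sigma\cup P$ is producible. We write $P_{[a,b]}$ for $P_a\ldots P_b$, and $+\vu$ for translation by a vector $\vu=(x_{\vu},y_{\vu})$.

We also regard these objects as subsets of the plane. A tile stands for its position. \emph{Edge $i$} of $P$ is the unit segment directed from $P_{i-1}$ to $P_i$, and $q_i$ is its midpoint. The edges form a simple curve, and $P[p,p']$ denotes the arc of this curve between two of its points. The seed is drawn by joining its adjacent positions with unit segments. It is then a connected set that meets $P$ only at $P_0$.

\subsection{Fragility and pumpability}

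\begin{definition}
A path $P$ is \emph{fragile} if some terminal assembly does not contain it. It is \emph{pumpable} if there are indices $a<b$ such that $P_a$ and $P_b$ have the same type and, with $\vu=\overrightarrow{P_aP_b}$, the sequence
\begin{equation}\label{eq:pump}
P_{[0,b]}\;(P_{[a+1,b]}+\vu)\;(P_{[a+1,b]}+2\vu)\;\ldots
\end{equation}
is a path. A finite path that is neither fragile nor pumpable is called \emph{stubborn}.
\end{definition}

A path with a fragile or pumpable prefix is itself fragile or pumpable. So every prefix of a stubborn path is stubborn.

\begin{fact}\label{fact:agree}
If $P$ is not fragile and $Q$ is any path, then $P$ and $Q$ have the same tile type at each common position.
\end{fact}

Indeed, $\sigma\cup Q$ extends to a terminal assembly, and that assembly contains $P$.

\section{Roadmap}

Our goal is to bound the size of a stubborn path. Section~\ref{sec:macro} states four lemmas (shield, span, seed and reset) and deduces the theorem from them by counting. Section~\ref{sec:plane} proves two facts about curves that cut the plane. Section~\ref{sec:micro} uses these to prove the shield lemma, and it is the only place where we grow new paths. Section~\ref{sec:last} derives the span and seed lemmas from the shield lemma, and the reset lemma from all three.

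\section{Macroscopic reasoning}\label{sec:macro}

\subsection{Conventions and macroscopic tools}

A \emph{column} is a vertical line with abscissa in $\mathbb Z+\frac12$. A path can meet a column only at midpoints of horizontal edges. The \emph{width} of a finite path $P$ is the number of columns met by $\sigma\cup P$. Its \emph{height} is defined in the same way with horizontal lines. The seed meets at most $s-1$ columns.

\begin{definition}
A column is \emph{clear} for a finite path $P$ if it meets $P$ but not $\sigma$. The lowest and highest edges of $P$ that cross a clear column are its \emph{bottom edge} and its \emph{top edge}. These two edges, which may coincide, are its \emph{visible edges}. The vertical distance between them is the \emph{span} of the column.
\end{definition}

A bottom or top edge of $P$ remains one in every prefix that contains it.

\begin{definition}
The \emph{kind} of a horizontal edge $i$ consists of its direction (east or west) and the type of $P_i$. The \emph{leading edge} of a clear column is its visible edge of smaller index. The \emph{class} of the column consists of the kind of its leading edge and whether that edge is the bottom edge. There are at most $4t$ classes.
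\end{definition}

\begin{definition}
Edge $k$ is an \emph{east record} if $P_k$ has larger abscissa than every point of $\sigma\cup P_{[0,k-1]}$. \emph{West records} are defined symmetrically, and a \emph{record} is either of these.
\end{definition}

The records are exactly the edges that increase the width. A record $k$ is both a bottom edge and a top edge of $P_{[0,k]}$.

\begin{convention}
A finite path is \emph{eastbound} if its last edge is an east record. For an eastbound path $P$ of width $W$, we number the columns met by $\sigma\cup P$ as $1,\ldots,W$ from west to east, and we keep this numbering for the prefixes of $P$. We write $w(x)$ for the span in $P$ of a clear column $x$, and we set $C=s+4t$.
\end{convention}

A rotation or reflection of the grid, applied to the tile types, the seed and the path together, preserves $t$, $s$ and stubbornness. We therefore use rotated and mirror versions of our statements freely. In particular, ``top'' and ``bottom'' may be exchanged.

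\subsection{The macroscopic toolbox}

The first lemma says that a repetition along the bottom of a stubborn path constrains its top from then on.

\begin{lemma}[Shield lemma]\label{lem:shield}
Let $P$ be stubborn. Let $i<j\le k$, where $i$ and $j$ are bottom edges of the same kind and $k$ is a top edge, and let $\vu=q_j-q_i$. Then:
\begin{itemize}
\item[(a)] $x_{\vu}>0$ if edges $i$ and $j$ point east, and $x_{\vu}<0$ if they point west;
\item[(b)] $P$ meets the column through $q_k-\vu$ strictly above that point.
\end{itemize}
\end{lemma}

The second says that spans decrease within each class.

\begin{lemma}[Span lemma]\label{lem:span}
If two clear columns of a stubborn path have the same class, then the one whose leading edge comes first has strictly larger span. Moreover, a stubborn path of width $W$ has height at most $s-1+4t(W+1)$.
\end{lemma}

The last two say that an eastbound stubborn path starts near its western end, and that it does not go far beyond a column before placing the visible edges of that column.

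\begin{lemma}[Seed lemma]\label{lem:seed}
Let $P$ be stubborn and eastbound. Then $\sigma$ lies west of column $C+1$. Moreover, if a prefix $Q$ of $P$ ends with a top edge of $Q$, then the bottom edges of $Q$ on columns $x>C$ all point east.
\end{lemma}

\begin{lemma}[Reset lemma]\label{lem:reset}
Let $P$ be stubborn and eastbound, and let $k$ be a visible edge on a column $z>C$. Then $P_{[0,k]}$ meets no column $x\ge 2tz$. Moreover, $w(z)<9t^2z$.
\end{lemma}

\subsection{Proof of the main theorem}

\begin{theorem}[Main theorem]\label{thm:main}
A stubborn path has width and height at most $\bound=300\,t^4(s+t^2)$.
\end{theorem}

\begin{proof}
By symmetry, it is enough to bound the width. Suppose that $P$ is stubborn and has width $W>\bound$. After truncating $P$ at its last record, and reflecting it if necessary, we may assume that it is eastbound. Let $X=C+t^2+1$. Then $X\le4(s+t^2)$, and so $W>2tX$.

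We consider only the columns $C+1,\ldots,W$. The last edge of $P$ is both a top and a bottom edge. By the seed lemma and its mirror version, our columns are clear and all their visible edges point east. They therefore fall into at most $2t$ classes. By Lemma~\ref{lem:shield}(a), with $k$ the last edge, their bottom edges of any given kind occur along $P$ from west to east, and so do their top edges of any given kind. By the span lemma,
\begin{equation}\label{eq:decrease}
\text{within each class, the spans strictly decrease from west to east.}
\end{equation}

\medskip\noindent\textbf{Spans grow slowly.}
Among the $t^2+1$ columns $C+1,\ldots,X$, there are two, $x<x'$, whose bottom edges have the same kind and whose top edges have the same kind. Let $d=x'-x$, so that $1\le d\le t^2$. Write $g(z)$ and $h(z)$ for the ordinates of the bottom and top edges of column $z$, so that $w=h-g$.

Let $2tX<z\le W$, and note that $z-d>C$. By the reset lemma, every edge that crosses column $z$ comes after both visible edges of column $x'$. We may thus apply Lemma~\ref{lem:shield}(b) to the bottom edges of $x,x'$ and the top edge of $z$. We may also apply its mirror version to the top edges of $x,x'$ and the bottom edge of $z$. This gives
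\begin{align*}
h(z-d)&>h(z)-\bigl(g(x')-g(x)\bigr),\\
g(z-d)&<g(z)-\bigl(h(x')-h(x)\bigr).
\end{align*}
Subtracting, and bounding $w(x)$ by the reset lemma, we obtain
\begin{equation}\label{eq:growth}
w(z)<w(z-d)+w(x)-w(x')<w(z-d)+9t^2X.
\end{equation}

\medskip\noindent\textbf{Counting the columns.}
Let $M(z)=\max\{w(y):C<y\le z\}$. The reset lemma gives $M(2tX)<18t^3X$. By~\eqref{eq:decrease}, $M$ can increase only at the westernmost column of a class, hence at most $2t$ times. By~\eqref{eq:growth}, each increase after column $2tX$ is smaller than $9t^2X$. So every span is smaller than $36t^3X$.

Spans are nonnegative integers, so by~\eqref{eq:decrease} each class has at most $36t^3X$ columns. Therefore
\[
W\le C+72t^4X\le 73t^4X\le 292\,t^4(s+t^2)<\bound,
\]
a contradiction.
\end{proof}

Theorem~\ref{thm:intro} follows: the prefix that ends at the distant tile has width or height greater than $\bound$, so it is not stubborn.

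In~\cite{MR}, a sequence of tiles is also allowed to revisit positions or to pass through the seed. Such a sequence is handled there by extracting a simple path from its assembly. The same reduction applies here.

\begin{corollary}
If a producible assembly has a tile at distance more than $\bound$ from some tile of $\sigma$, then it contains a path that is fragile or pumpable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:intro} to a shortest chain of interacting tiles from the seed to that tile.
\end{proof}

\section{Two dimensional toolbox}\label{sec:plane}

We view the plane with a point at infinity as a sphere, and we use three standard facts; see~\cite[Chapter~2]{MT} or~\cite[Chapter~4]{Diestel}. The \emph{faces} of a closed set are the connected components of its complement.
\begin{itemize}
\item[(J1)] A simple closed curve has two faces, and it is the boundary of each.
\item[(J2)] Three arcs that have the same two endpoints and are otherwise disjoint have three faces. Their boundaries are the three closed curves formed by pairs of the arcs.
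\item[(J3)] Each face of a finite 2-connected graph embedded in the sphere is bounded by a cycle.
\end{itemize}

\begin{definition}
A \emph{cut} is a simple polygonal curve, with finitely many pieces, that arrives from the south along a vertical ray and leaves to the north along a vertical ray. Its points are ordered in this direction.
\end{definition}

By (J1), a cut has two faces, which are open sets. Its \emph{east side} contains all points of sufficiently large abscissa, and its \emph{west side} contains all points of sufficiently small abscissa. Far to the south the two sides are separated by the first ray, and far to the north by the last. More generally, the \emph{east face} of a union of cuts is the face that contains all points of sufficiently large abscissa.

\begin{lemma}\label{lem:face}
Let $c_0,\ldots,c_n$ be cuts, each of which meets the next. Then the east face of their union is the east side of a cut contained in that union.
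\end{lemma}

\begin{proof}
On the sphere, each cut is a cycle. Consecutive cycles share at least two points, one of which is infinity. So the union, suitably subdivided, is a finite 2-connected graph. By (J3), its east face is bounded by a cycle. This cycle contains the far ends of the easternmost southern ray and of the easternmost northern ray, so it is a cut.
\end{proof}

\begin{lemma}[Order lemma]\label{lem:order}
Let $c$ and $c'$ be cuts such that the east side of $c'$ is contained in the east side of $c$. Then their common points occur in the same order on both.
\end{lemma}

\begin{proof}
Let $p$ be a common point. Draw a simple polygonal curve $\rho$ that starts at $p$, then stays in the east side of $c'$, and ends with a horizontal ray going east. It meets $c$ and $c'$ only at $p$.

Let $N$ be the face of $c\cup\rho$ that contains the points far to the north-east. By (J2), it is bounded by $\rho$ and the part of $c$ after $p$. Define $N'$ in the same way from $c'\cup\rho$. The set $N'$ lies in the east side of $c'$, so it misses $c$. It also misses $\rho$, is connected, and meets $N$. Hence $N'\subseteq N$. A common point that follows $p$ on $c'$ thus lies in $c\cap\overline N$, and so it follows $p$ on $c$.
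\end{proof}

\section{Microscopic reasoning}\label{sec:micro}

In this section we prove the shield lemma. Assuming that part (b) fails, we find a segment whose translates run into no obstacle. We then show that its two end tiles have the same type.

\subsection{Visible edges}

For a bottom edge $i$, let $\ell_i$ be the ray going south from $q_i$. For a top edge $k$, let $m_k$ be the ray going north from $q_k$. These rays do not include their starting points, so they miss $\sigma\cup P$ and each other. If $i\le k$, then
\[
c(i,k)=\ell_i\cup P[q_i,q_k]\cup m_k
\]
is a cut. The \emph{past} of edge $i$ is the set $B_i=(\sigma\cup P[P_0,q_i])\setminus\{q_i\}$.

\begin{lemma}\label{lem:side}
Let $i\le k$ be a bottom edge and a top edge, respectively, of a finite path. If edge $i$ points east, then $B_i$ lies in the west side of $c(i,k)$, and one of the edges $i,\ldots,k$ is an east record. The same holds with east and west exchanged.
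\end{lemma}

\begin{proof}
The set $B_i$ is connected and misses the cut. Take a point strictly between $P_{i-1}$ and $q_i$, and go south from it. We meet no other edge of $P$, since such an edge would cross $\ell_i$. So we travel parallel to $\ell_i$, to its west, without meeting the cut. Hence $B_i$ lies in the west side.

Going east from an easternmost tile of $\sigma\cup P_{[0,i-1]}$, we must then meet the cut. As the two rays of the cut are vertical, some tile of $P_{[i,k]}$ has larger abscissa than all of $\sigma\cup P_{[0,i-1]}$. The edge that enters the first such tile is an east record.
\end{proof}

\subsection{Two free zones}

Let $P,i,j,k,\vu$ be as in Lemma~\ref{lem:shield}. By symmetry, assume that edges $i$ and $j$ point east. Let $c=c(i,k)$ and $c'=c(j,k)$, and let $E$ and $E'$ be their east sides. Note that $\ell_j=\ell_i+\vu$. By Lemma~\ref{lem:side},
\begin{equation}\label{eq:past}
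B_i\cap\overline E=\emptyset\qquad\text{and}\qquad B_j\cap\overline{E'}=\emptyset.
\end{equation}
The ray $\ell_i$ misses $c'$ and starts at $q_i\in B_j$, so it lies in the west side of $c'$. Hence $x_{\vu}>0$, which proves part (a). It also follows that all of $c$ before $q_j$ lies in the west side of $c'$, so
\[
c\cap\overline{E'}=P[q_j,q_k]\cup m_k.
\]

For the rest of this section, \emph{assume that part (b) fails}, that is, $m_k-\vu$ misses $P$. We will show that $P$ is pumpable.

The ray $m_k-\vu$ cannot meet $\ell_i$ without passing through $q_i$, and it runs to the west of $m_k$. So it misses $c$ and lies in the west side of $c$. Together with the last display, this gives, for every point $p$,
\begin{equation}\label{eq:locate}
p\in\overline E\ \text{ and }\ p+\vu\in c\cap\overline{E'}\quad\Longrightarrow\quad p+\vu\in P[q_j,q_k].
\end{equation}

We now define two zones:
\[
D=\text{the east face of }c\cup(c-\vu),\qquad
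U=\text{the east face of }\bigcup_{n\ge0}(c-n\vu).
\]
For large $n$, the cut $c-n\vu$ lies in the west side of $c$, so only finitely many translates matter in the definition of $U$. Each translate meets the next, because $q_i=q_j-\vu$. By Lemma~\ref{lem:face}, $D$ is the east side of a cut $\delta$, and $U$ is the east side of a cut $\gamma$. Moreover,
\begin{equation}\label{eq:incl}
U\subseteq D\subseteq E,\qquad U+\vu\subseteq U,\qquad D+\vu\subseteq E'.
\end{equation}
Each inclusion holds because the set on its left is connected, contains all points far to the east, and misses the curves that define the set on its right. For the last one, note that $c'\subseteq c\cup(c+\vu)$.

\subsection{Finding the segment}\label{sec:segment}

Call a point $p\in\gamma$ a \emph{contact} if $p+\vu\in\gamma$. Call it a \emph{forward contact} if, in addition, $p+\vu$ comes after $p$ on $\gamma$.

If $p\in\gamma$ is not a contact, then $p+\vu\in\overline U\setminus\gamma=U$ by~\eqref{eq:incl}. Then $p+n\vu\in U$ for every $n\ge1$, so $p$ lies on none of the cuts $c-n\vu$ with $n\geq1$. Thus
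\begin{equation}\label{eq:free}
p\in\gamma\text{ is not a contact}\quad\Longrightarrow\quad p\in c\ \text{ and }\ p+n\vu\in U\text{ for all }n\ge1.
\end{equation}

\begin{lemma}\label{lem:last}
There is a last forward contact on $\gamma$.
\end{lemma}

\begin{proof}
The set of contacts, $\gamma\cap(\gamma-\vu)$, is compact, because the ends of $\gamma$ are vertical and $x_{\vu}\ne0$. On this set, the signed length along $\gamma$ from $p$ to $p+\vu$ is continuous and never zero. So the forward contacts also form a compact set, and it remains to find one.

By~\eqref{eq:free}, $\gamma$ runs along $c$ until it meets a contact, so it starts by going up $\ell_i$. If it reaches $q_i$, then $q_i$ is a contact, since $q_i+\vu=q_j\notin U$. Hence there is a first contact $p_0$, and the part of $\gamma$ up to $p_0$ is a vertical ray. The point $p_0+\vu$ is not on that ray, so it comes after $p_0$.
\end{proof}

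\begin{lemma}\label{lem:segment}
There are indices $i\le a<b\le k$ such that $P_a\in\gamma$, $\overrightarrow{P_aP_b}=\vu$, and the positions of the sequence~\eqref{eq:pump} trace a simple curve that meets $\sigma$ only at $P_0$.
\end{lemma}

\begin{proof}
Let $p$ be the last forward contact. Let $A$ be the arc of $\gamma$ from $p$ to $p+\vu$, with $p$ excluded and $p+\vu$ included.

\medskip\noindent\textbf{The arc $A$ contains no contact.}
Suppose that $p'\in A$ is a contact. The points $p+\vu$ and $p'+\vu$ lie on both $\gamma+\vu$ and $\gamma$, and they occur in this order on $\gamma+\vu$. Since $U+\vu\subseteq U$, the order lemma shows that $p'+\vu$ comes after $p+\vu$ on $\gamma$, and hence after $p'$. So $p'$ is a forward contact later than $p$, a contradiction.

By~\eqref{eq:free}, we conclude that $A\subseteq c$ and that $A+n\vu\subseteq U$ for all $n\ge1$.

\medskip\noindent\textbf{The arc $A$ is a piece of $P$.}
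Since $U\subseteq E$, the order lemma shows that $p$ precedes $p+\vu$ on $c$. By~\eqref{eq:incl} and~\eqref{eq:locate}, we have $p+\vu\in P[q_j,q_k]$. Then $p\notin\ell_i$, because $\ell_i+\vu=\ell_j$ misses $P$. Hence $A\cup\{p\}=P[p,p+\vu]$ is an arc of $P[q_i,q_k]$, traversed forwards.

\medskip\noindent\textbf{The arc $A$ can be repeated.}
By~\eqref{eq:past}, the set $\sigma\cup P[P_0,p+\vu]\subseteq B_i\cup c$ misses $U$. So it misses $A+n\vu$ for all $n\ge1$. In particular $A$ misses these translates, and therefore the arcs $A+n\vu$, for $n\geq0$, are pairwise disjoint. Thus
\[
\Pi=P[P_0,p]\cup A\cup(A+\vu)\cup(A+2\vu)\cup\cdots
\]
is a simple curve that meets $\sigma$ only at $P_0$.

Let $P_a$ and $P_b$ be the first tiles of $P$ at or after $p$ and $p+\vu$, respectively. The curve $\Pi$ is simple and runs along grid edges, so it cannot turn inside an edge. It therefore follows $P$ as far as $P_b$. The part of $\Pi$ from $p+\vu$ on is the translate by $\vu$ of the part from $p$ on. Hence $\overrightarrow{P_aP_b}=\vu$, and the sequence~\eqref{eq:pump} traces $\Pi$. Finally, $i\le a<b\le k$ and $P_a\in P[p,p+\vu]\subseteq\gamma$.
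\end{proof}

\subsection{Fork}\label{sec:fork}

To compare the types of $P_a$ and $P_b$, we grow one sequence of tiles in two places: along $\delta$ from $P_i$, and along $\delta+\vu$ from $P_j$.

\begin{lemma}\label{lem:fork}
The tiles $P_a$ and $P_b$ of Lemma~\ref{lem:segment} have the same type.
\end{lemma}

\begin{proof}
\textbf{The route.}
We have $\delta\subseteq c\cup(c-\vu)$. By~\eqref{eq:incl} and~\eqref{eq:locate}, it follows that
\[
\delta\subseteq\ell_i\cup P[q_i,q_k]\cup\bigl(P[q_j,q_k]-\vu\bigr)\cup m_k.
\]
The ray $\ell_i$ misses the other three pieces, since both $\ell_i$ and $\ell_i+\vu$ miss $P$. So $\delta$ follows $\ell_i$ up to $q_i$. It then goes to $P_i$, because the other half of edge $i$ belongs to $B_i$, which misses $\overline E$.

The point $P_a$ lies on $c$ and in $\overline U\subseteq\overline D$, so it lies on $\delta$. By the order lemma applied to $c$ and $\delta$, it comes before every point of $\delta\cap m_k$. Hence the arc of $\delta$ from $P_i$ to $P_a$ is a simple grid path, each edge of which lies in $P$ or in $P-\vu$. Let $r_0,\ldots,r_L$ be its vertices.

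By~\eqref{eq:past} and~\eqref{eq:incl}, no $r_n$ is a position of $\sigma\cup P_{[0,i-1]}$, and no $r_n+\vu$ is a position of $\sigma\cup P_{[0,j-1]}$.

\medskip\noindent\textbf{The tiles.}
We choose tiles $R_0,\ldots,R_L$ at the positions $r_0,\ldots,r_L$ so that, for each $n$, both
\[
P_{[0,i-1]}\,R_{[0,n]}\qquad\text{and}\qquad P_{[0,j-1]}\,(R_{[0,n]}+\vu)
\]
are paths. The positions are free by the previous paragraph, so we only need consecutive tiles to interact. Take $R_0=P_i$. Then $R_0+\vu=P_j$ as tiles, because edges $i$ and $j$ have the same kind.

Suppose that $R_n$ has been chosen, with $n<L$. By Fact~\ref{fact:agree}, both paths agree with $P$ wherever they meet it. So if the edge $r_nr_{n+1}$ lies in $P$, then $R_n$ is a tile of $P$, and we let $R_{n+1}$ be the tile of $P$ at $r_{n+1}$. Otherwise the edge lies in $P-\vu$. Then $R_n+\vu$ is a tile of $P$, and we let $R_{n+1}$ be the tile of $P-\vu$ at $r_{n+1}$. In both cases $R_n$ and $R_{n+1}$ interact.

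At the end, $R_L$ is at the position of $P_a$, and $R_L+\vu$ is at the position of $P_b$. By Fact~\ref{fact:agree}, both $P_a$ and $P_b$ have the type of $R_L$.
\end{proof}

By Lemmas~\ref{lem:segment} and~\ref{lem:fork}, the sequence~\eqref{eq:pump} is a path, so $P$ is pumpable. This contradicts the assumption that $P$ is stubborn, and completes the proof of the shield lemma.

\section{From microscopic to macroscopic reasoning: the remaining lemmas}\label{sec:last}

\subsection{The span lemma}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Let $i<j$ be the leading edges of the two columns. By symmetry, assume that they are bottom edges. Let $k\ge j$ be the top edge of the column of edge $j$, and let $w$ be the span of that column. With $\vu=q_j-q_i$, we have $q_k-\vu=q_i+(0,w)$. By the shield lemma, the column of edge $i$ has span greater than $w$.

If the path has height $H$, then all spans lie in $\{0,\ldots,H\}$. So each class contains at most $H+1$ columns, and the width is at most $s-1+4t(H+1)$. A quarter turn gives the stated bound on the height.
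\end{proof}

\subsection{The seed lemma}

\begin{proof}[Proof of Lemma~\ref{lem:seed}]
Let $e$ be the last west record of $P$, or $0$ if there is none. We claim that $P_{[0,e]}$ has width at most $C$. This is clear if $e=0$. Otherwise, let $k$ be the first record after $e$. It exists because $P$ is eastbound, and it is an east record.

Take a clear column of $P_{[0,e]}$, and consider its visible edges in $P_{[0,k]}$. Both come before $k$. By Lemma~\ref{lem:side} or its mirror version, some record has its index between theirs, ends included. So the leading edge of this column in $P_{[0,k]}$ has index at most $e$.

Suppose that two such columns have the same class in $P_{[0,k]}$. Let $i<j\le e$ be their leading edges, say bottom edges. They are bottom edges of both $P_{[0,e]}$ and $P_{[0,k]}$. If they point east, the shield lemma for $(i,j,e)$ in $P_{[0,e]}$ shows that $P_{[0,e]}$ meets a column west of $q_e$. If they point west, the shield lemma for $(i,j,k)$ in $P_{[0,k]}$ shows that $P_{[0,k]}$ meets a column east of $q_k$. Both conclusions contradict the definition of a record. So $P_{[0,e]}$ has at most $4t$ clear columns, and the claim follows.

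The set $\sigma\cup P_{[0,e]}$ contains a westernmost point of $\sigma\cup P$. By the claim, it lies west of column $C+1$. Now let $Q$ be as in the statement, and let $i$ be a bottom edge of $Q$ on a column $x>C$. Then $i>e$. If edge $i$ pointed west, Lemma~\ref{lem:side}, applied to $i$ and the last edge of $Q$, would give a west record after $e$. So it points east.
\end{proof}

\subsection{The reset lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reset}]
By symmetry, assume that $k$ is a top edge, and let $Q=P_{[0,k]}$. By the seed lemma, the bottom edges of $Q$ on columns $x>C$ point east, so they have at most $t$ kinds. If two of the same kind are $d$ columns apart, then the shield lemma shows that $Q$ meets column $z-d$, and so $d<z$. Each kind therefore occurs on at most $z$ of these columns.

Since $Q$ starts west of column $C+1$, it meets no column beyond $C+tz$. As $C+tz<2tz$, this proves the first assertion, and shows that $Q$ has width less than $2tz$.

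Now take $k$ to be the later of the two visible edges of column $z$. Then $w(z)$ is at most the height of $P_{[0,k]}$. By the span lemma,
\[
w(z)\le s-1+4t\cdot2tz<9t^2z.\qedhere
\]
\end{proof}

\end{document}
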